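\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{theomain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\Str{\operatorname{\bf Str}}
\newcommand\Pos{\operatorname{\bf Pos}}
\newcommand\colim{\operatorname{colim}}
\newcommand\ca{\mathcal A}
\newcommand\cc{\mathcal C}
\newcommand\cd{\mathcal D}
\newcommand\ce{\mathcal E}
\newcommand\cg{\mathcal G}
\newcommand\cm{\mathcal M}
\newcommand\cv{\mathcal V}
\newcommand\LL{\mathbb L}
\newcommand\FF{\mathbb F}
\newcommand\TT{\mathbb T}
\newcommand\two{\mathbf 2}


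\begin{document}
\title{Enriched regular theories via Tietze transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosick\'y and Tendas proved that the classes of models of enriched regular theories are the enriched injectivity classes of structures. We give a short proof of their theorem, based on the fact that every tuple in a presented structure is part of the generators of some presentation. The argument needs no projective objects, no stability condition on arities, and no auxiliary factorization system. As a result, the theorem holds for every $\lambda$-ary language.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Continuing their study of enriched universal algebra \cite{RTu}, Rosick\'y and Tendas developed in \cite{RT} a regular logic over a base of enrichment $\cv$. Arities are objects of $\cv$, and the semantics depends on a factorization system $(\ce,\cm)$: a formula of arity $X$ defines in each structure $K$ an $\cm$-subobject of $K^X$, with existential quantifiers interpreted as images. Their main result \cite[Theorem~7.6]{RT} matches the theories of this logic with the enriched injectivity classes of Lack and Rosick\'y \cite{LR}, extending the ordinary correspondence of \cite[Chapter~5]{AR}.

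We give a simpler proof of this result, which also requires less.

\begin{theomain}
Let $(\ce,\cm)$ be a proper enriched factorization system on $\cv$, with $\cm$ closed under $\lambda$-filtered colimits, and let $\LL$ be any $\lambda$-ary language. A full subcategory of $\Str(\LL)$ is a $(\lambda,\ce)$-injectivity class if and only if it is $\Mod(\TT)$ for some regular $\LL_{\lambda\lambda}$-theory $\TT$.
\end{theomain}

These hypotheses form part of \cite[Assumption~6.1]{RT}. The rest of that assumption concerns a second factorization system $(\ce_0,\cm_0)$. When $\LL$ has function symbols, it asks for enough $\lambda$-presentable $\ce_0$-projective objects, and for $(-)^P$ to preserve $\ce_0$ whenever $P$ is the arity of a relation or the input arity of an operation. Whether such conditions can be weakened is left open in \cite[Section~6]{RT}. The theorem shows that they can all be omitted.

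The difficulty lies in describing $\lambda$-presentable structures, and the morphisms between them, by generators and relations. In \cite{RT} this is done by expressing tuples of a structure as terms in its generators, that is, by lifting them along a quotient map from a free structure. To this end the authors characterize the $\lambda$-presentable structures, lift factorizations to $\Str(\LL)$, build presentations from projective covers, treat relational languages separately, pass from one factorization system to the other, and finally present morphisms \cite[3.13, 5.5--5.8, 5.10, 5.11]{RT}.

Our proof replaces lifting by enlarging the generators. Lemma~\ref{key} says that \emph{every tuple in a presented structure is part of the generators of some presentation}. The reason is that the tuples which can be added to a given presentation assemble into a substructure, and a substructure containing the generators is everything. Since we only need the inclusion of this substructure to be a monomorphism, the class $\ce$ never comes up. Given the lemma, a coequalizer is presented by adding one equation, so all $\lambda$-presentable structures have presentations. Likewise, a morphism is presented by adding variables and relations, and this is just what a regular sequent describes.

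Adding redundant generators is an idea of Tietze \cite{T}, familiar in model theory as the unnesting of atomic formulas \cite[Section~2.6]{H}. From \cite{RT} we keep the use of presentation formulas, which reappear in the sequel \cite{RTp}, and the plan of showing that presented objects are closed under $\lambda$-small colimits. Our Lemmas~\ref{represent} and~\ref{sequent} correspond to \cite[5.3, 5.4]{RT} and to the last step of the proof given there. We prove them here, and take only definitions from \cite{RT}. Also related are the method of diagrams of Kamsma and Tendas \cite{KT}, which describes a structure by all the atomic formulas true in it, and the presentations of algebras for regular monads due to Ad\'amek, Milius, Sousa, and Wi{\ss}mann \cite{AMSW} (see Remark~\ref{monads}).

\section{Preliminaries}

Throughout, $\lambda$ is a regular cardinal and $\cv=(\cv_0,\otimes,I)$ is a symmetric monoidal closed category, locally $\lambda$-presentable as a closed category \cite{Kel82}. Thus $\cv_0$ is locally $\lambda$-presentable, and its full subcategory $\cv_\lambda$ of $\lambda$-presentable objects contains $I$ and is closed under $\otimes$. The internal hom is written $A^X$. For $X\in\cv_\lambda$ the functor $(-)^X$ preserves $\lambda$-filtered colimits. We leave implicit the symmetry of $\otimes$ and the isomorphisms $(A^X)^Z\cong A^{X\otimes Z}\cong(A^Z)^X$.

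Each object $B$ of $\cv$ is the colimit of the canonical diagram of maps $p\colon Z\to B$ with $Z\in\cv_\lambda$. Hence a morphism $g\colon B\to A$ factors through a given monomorphism as soon as all the composites $gp$ do.

\begin{assume}\label{assume}
The pair $(\ce,\cm)$ is an orthogonal factorization system on $\cv_0$ which is proper ($\ce$ consists of epimorphisms and $\cm$ of monomorphisms) and enriched ($m\in\cm$ implies $m^X\in\cm$ for all $X$). The class $\cm$ is closed in $\cv^\to$ under $\lambda$-filtered colimits.
\end{assume}

Then $\cm$ contains the regular monomorphisms and is stable under composition, pullbacks, and intersections \cite[Section~2]{FK}. By the \emph{image} of a morphism we mean the $\cm$-part of its factorization.

We shall use the following standard fact; see \cite[\S7]{GU}, or \cite[Theorem~7.2]{Kel82} for its finitary form.

\begin{propo}\label{GU}
Let $\cc$ be a cocomplete ordinary category, and $\cg$ a set of $\lambda$-presentable objects which is a strong generator; that is, the functors $\cc(G,-)$, for $G\in\cg$, are jointly faithful and jointly reflect isomorphisms. Then every $\lambda$-presentable object of $\cc$ lies in the closure of $\cg$ under $\lambda$-small coproducts and coequalizers.
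\end{propo}

\section{Structures and formulas}

In this section we recall the definitions of \cite[Sections~3 and~4]{RT} and describe colimits of structures. From now on \emph{all arities belong to $\cv_\lambda$}.

\begin{defi}
A \emph{$\lambda$-ary language} $\LL$ consists of a set $\FF$ of function symbols $f:(P,Q)$ and a set of relation symbols $R:P$, where $P$ and $Q$ are arities. An \emph{$\LL$-structure} is an object $A$ of $\cv$ with a morphism $f_A\colon A^P\to A^Q$ for each $f:(P,Q)$ and an $\cm$-subobject $R_A\rightarrowtail A^P$ for each $R:P$. A \emph{homomorphism} $h\colon A\to K$ is a morphism of $\cv$ such that $f_Kh^P=h^Qf_A$ for each $f$, and $h^P$ restricts to a map $R_A\to R_K$ for each $R$.
\end{defi}

For a structure $K$ and any $Z\in\cv$, the object $K^Z$ is a structure with operations $(f_K)^Z$ and relations $(R_K)^Z$. Structures form a $\cv$-category $\Str(\LL)$. Explicitly, $\Str(\LL)(A,K)$ is the subobject of $K^A$ through which a map $Z\to K^A$ factors exactly when its transpose $A\to K^Z$ is a homomorphism. The structures $K^Z$ are powers in $\Str(\LL)$, so colimits in the underlying category $\Str(\LL)_0$ are automatically enriched \cite[Section~3.8]{K}. A structure $A$ is \emph{$\lambda$-presentable} if $\Str(\LL)(A,-)$ preserves $\lambda$-filtered colimits.

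About the functional part we need only the following, from \cite[Proposition~3.5]{RTu}: the $\cv$-category $\Str(\FF)$ is cocomplete, and its forgetful $\cv$-functor to $\cv$ preserves $\lambda$-filtered colimits and has a left adjoint $F$.

An \emph{$(X,Y)$-ary term} (an extended term in \cite{RTu}) is a morphism $t\colon FY\to FX$ of $\Str(\FF)$. Precomposition with $t$ gives its interpretation $t_K\colon K^X\to K^Y$. This is $\cv$-natural in $K$, and so commutes with homomorphisms and with powers. Terms can be composed. Each $u\colon Y\to X$ in $\cv_\lambda$ gives a term interpreted as $K^u$, and each function symbol $f$ and arity $Z$ give a term $f^Z$ interpreted as $(f_K)^Z$.

\begin{nota}
A \emph{tuple} in $K$ is a morphism $a\colon X\to K$ of $\cv$ with $X\in\cv_\lambda$. Two tuples combine into a tuple $(a,b)\colon X+Y\to K$, and similarly for any family of fewer than $\lambda$ tuples. We write $t(a)$ for the tuple obtained by applying $t_K$ to $a$. If $x$ is a variable of arity $X$, the term given by $u\colon Y\to X$ is written $xu$, since its value at $a$ is $au$.
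\end{nota}

\begin{defi}
The formulas $\varphi(x)$ of arity $X$ that we need, and their interpretations as $\cm$-subobjects $\varphi_K\rightarrowtail K^X$, are the following.
\begin{enumerate}
\item For $(X,Y)$-ary terms $s$ and $t$, the \emph{atomic formula} $s(x)=t(x)$ is interpreted as the equalizer of $s_K$ and $t_K$.
\item For $R:P$ and an $(X,P\otimes Z)$-ary term $t$, the \emph{atomic formula} $R^Z(t(x))$ is interpreted as the pullback of $(R_K)^Z$ along $t_K$.
\item A \emph{conjunction} always means a conjunction of fewer than $\lambda$ atomic formulas, and is interpreted as an intersection. The empty one is $\top$.
\item For a conjunction $\chi(x,y)$ of arity $X+Y$, the formula $(\exists y)\chi(x,y)$ is interpreted as the image of $\chi_K\rightarrowtail K^{X+Y}\to K^X$.
\end{enumerate}
\end{defi}

A tuple $a\colon X\to K$ \emph{satisfies} a conjunction $\varphi$ if its transpose $I\to K^X$ factors through $\varphi_K$. For an equation this means that $s(a)=t(a)$. For $R^Z(t)$ it means that the transpose $Z\to K^P$ of $t(a)$ factors through $R_K$. In particular, homomorphisms preserve satisfaction.

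Given $u\colon X\to Y$ in $\cv_\lambda$, substitution in the terms of $\varphi(x)$ yields a conjunction $\varphi(yu)$, interpreted as the pullback of $\varphi_K$ along $K^u$. A tuple $b$ satisfies it if and only if $bu$ satisfies $\varphi$. This accounts for dummy variables and for reordering variables.

We shall twice need to generate relations. Let $A$ be an $\FF$-structure, and suppose given for each $R:P$ a family of morphisms into $A^P$. The relation $R_A$ \emph{generated} by this family is the intersection of all $\cm$-subobjects through which its members factor. An $\FF$-homomorphism $h\colon A\to K$ into an $\LL$-structure preserves the generated relations if and only if each $h^P$ carries the given morphisms into $R_K$. This is because the pullback of $R_K$ along $h^P$ is an $\cm$-subobject.

\begin{lemma}\label{colimits}
The category $\Str(\LL)_0$ is cocomplete, and for every conjunction $\varphi$ the functor $K\mapsto\varphi_K$ preserves $\lambda$-filtered colimits.
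\end{lemma}
\begin{proof}
The colimit of a diagram $(A_i)$ is its colimit $A$ in $\Str(\FF)$, with the relations generated by the maps $R_{A_i}\to A_i^P\to A^P$. If the diagram is $\lambda$-filtered, then $A^Y=\colim A_i^Y$ for every arity $Y$. By Assumption~\ref{assume} the map $\colim R_{A_i}\to A^P$ then lies in $\cm$, so it is the generated relation. Thus the functors $K\mapsto K^Y$ and $K\mapsto(R_K)^Z$ preserve $\lambda$-filtered colimits. So does $K\mapsto\varphi_K$, which is built from them by $\lambda$-small limits.
\end{proof}

\section{Presentation formulas}

We use the presentation formulas of \cite[Definition~5.2]{RT}, but keep track of the generators.

\begin{defi}
A \emph{presentation} of a structure $A$ is a pair $(a,\varphi)$, consisting of a conjunction $\varphi(x)$ and a tuple $a\colon X\to A$ satisfying it, such that every tuple $X\to K$ satisfying $\varphi$ is $ha$ for a unique homomorphism $h\colon A\to K$. We then say that $\varphi$ \emph{presents} $A$, and that $a$ is a \emph{presenting tuple}.
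\end{defi}

Two homomorphisms which agree on a presenting tuple are equal.

\begin{lemma}\label{represent}
Let $\varphi(x)$ be a conjunction of arity $X$.
\begin{enumerate}
\item There is a structure $A$ with a presentation $(a,\varphi)$.
\item For any such presentation, restriction along $a$ identifies $\Str(\LL)(A,K)$ with the subobject $\varphi_K$ of $K^X$, naturally in $K$. In particular $A$ is $\lambda$-presentable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $FX\to A$ be the joint coequalizer in $\Str(\FF)$ of the pairs $s,t$ occurring in the equations of $\varphi$, and let $a\colon X\to A$ be the corresponding tuple. Then $h\mapsto ha$ identifies $\FF$-homomorphisms $A\to K$ with the tuples satisfying those equations. Give $A$ the relations generated by the transposes $Z\to A^P$ of the tuples $t(a)$, one for each conjunct $R^Z(t)$ of $\varphi$. Now $h$ preserves the relations exactly when $ha$ satisfies these conjuncts as well.

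(2). For $Z\in\cv$ we have $\varphi_{K^Z}=(\varphi_K)^Z$, because $(-)^Z$ preserves limits. So maps $Z\to\Str(\LL)(A,K)$ correspond to homomorphisms $A\to K^Z$, hence by restriction along $a$ to tuples $X\to K^Z$ satisfying $\varphi$, and hence to maps $Z\to\varphi_K$. The first claim follows by Yoneda, and the second by Lemma~\ref{colimits}.
\end{proof}

We come to the main step.

\begin{lemma}\label{key}
Suppose that $A$ has a presentation. Then for every tuple $c$ in $A$ there is a tuple $d$ such that $(c,d)$ is presenting.
\end{lemma}
\begin{proof}
Fix a presentation $(a,\varphi)$. Let $\cd$ be the full subcategory of the ordinary slice $\cv_\lambda/A$ on the tuples $b\colon Y\to A$ for which $(a,b)$ is presenting. Since homomorphisms out of $A$ are determined on $a$, a conjunction $\psi(x,y)$ witnesses $b\in\cd$ exactly when the tuples satisfying it are those of the form $(ha,hb)$, with $h$ a homomorphism out of $A$. This gives three Tietze transformations.
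\begin{enumerate}
\item[(i)] If fewer than $\lambda$ tuples $b_i$ lie in $\cd$, with witnesses $\psi_i$, then $(b_i)_i$ lies in $\cd$. A witness is $\varphi(x)\wedge\bigwedge_i\psi_i(x,y_i)$, since the homomorphisms provided by $\varphi$ and by the $\psi_i$ agree on $a$ and so coincide.
\item[(ii)] If $b\in\cd$ has witness $\psi$, and $b=b'e$ for a tuple $b'$ and an epimorphism $e$ of $\cv_0$, then $b'\in\cd$. A witness is $\psi(x,y'e)$, since $le=hb$ implies $l=hb'$.
\item[(iii)] If $b\in\cd$ has witness $\psi$, and $t(x,y)$ is a term, then $(b,t(a,b))\in\cd$. A witness is $\psi(x,y)\wedge(z=t(x,y))$, since homomorphisms commute with terms.
\end{enumerate}

By (i) and (ii), the essentially small category $\cd$ has $\lambda$-small coproducts (including the empty one) and coequalizers, so it is $\lambda$-filtered. Form in $\cv$ the colimit
$$W=\colim_{(b\colon Y\to A)\in\cd}Y,$$
with injections $j_b\colon Y\to W$, and define $w\colon W\to A$ by $wj_b=b$. Every tuple in $W$ factors through some $j_b$. By (iii), every tuple $t(a,b)$ with $b\in\cd$ factors through $w$. In particular $a=wa'$ for some $a'$.

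\emph{The map $w$ is a monomorphism.} Let $p,p'\colon Z\to W$ be tuples with $wp=wp'$. As $\cd$ is filtered, we can write $p=j_bu$ and $p'=j_bu'$ with the same $b$. Then $bu=bu'$, so $b=b'e$, where $e$ is the coequalizer of $u$ and $u'$. By (ii) we have $b'\in\cd$. Hence $j_b=j_{b'}e$, and $p=p'$.

\emph{The operations of $A$ restrict to $W$.} For $f:(P,Q)$ we must show that $f_Aw^P$ factors through the monomorphism $w^Q$. It suffices to check this after composing with each $p\colon Z\to W^P$, where $Z\in\cv_\lambda$. The transpose $Z\otimes P\to W$ of $p$ is a tuple, so it has the form $j_bu$. The transpose of $f_Aw^Pp$ is then $f^Z(bu)$. This is the value of the term $f^Z(yu)$ at $(a,b)$, and therefore factors through $w$.

\emph{The map $w$ has a section.} Make $W$ an $\LL$-structure by taking for $R_W$ the pullback of $R_A$ along $w^P$. Then $w$ is a homomorphism. It reflects satisfaction of equations because it is a monomorphism, and of the formulas $R^Z(t)$ by the choice of $R_W$. Hence $a'$ satisfies $\varphi$, and there is a homomorphism $r\colon A\to W$ with $ra=a'$. From $wra=a$ we get $wr=1_A$.

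Now let $c$ be any tuple in $A$. Write $rc=j_bu$ with $b\in\cd$, so that $c=wrc=bu$. By (iii) the tuple $(a,b,c)$ is presenting, and we take $d=(a,b)$.
\end{proof}

\begin{propo}\label{presentable}
Every $\lambda$-presentable structure has a presentation.
\end{propo}
\begin{proof}
Since $I\in\cv_\lambda$, a $\lambda$-presentable structure is also $\lambda$-presentable in the ordinary category $\Str(\LL)_0$. We apply Proposition~\ref{GU} to this category.

By Lemma~\ref{represent}, the formula $\top$ of arity $Z$ and the formulas $R^Z(x)$ present $\lambda$-presentable structures. These represent the functors $K\mapsto\cv_0(Z,K)$ and $K\mapsto\cv_0(Z,R_K)$. As $Z\in\cv_\lambda$ and $R$ vary they form a strong generator, since a homomorphism is determined by its underlying map, and is invertible if it is so on the underlying objects and on all relations. It remains to show that the structures having a presentation are closed under $\lambda$-small coproducts and coequalizers.

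If $\varphi_i(x_i)$ presents $A_i$, then $\bigwedge_i\varphi_i(x_i)$, in separate variables $x_i$, presents $\sum_iA_i$.

Let $g,g'\colon A\to B$ be homomorphisms between structures having presentations, and let $a$ be a presenting tuple of $A$. By Lemma~\ref{key}, $B$ has a presentation of the form $((ga,g'a,b),\psi(x,x',y))$. A homomorphism $h\colon B\to K$ satisfies $hg=hg'$ if and only if $hga=hg'a$. Hence
$$\psi(x,x',y)\wedge(x=x')$$
presents the coequalizer of $g$ and $g'$.
\end{proof}

The next example and remark are not needed for the theorem. The example shows that, for a general language, tuples cannot be lifted to terms.

\begin{exam}
Take $\cv=\Pos$ with the (surjection, embedding) factorization system, and let $\LL$ consist of one function symbol $f:(\two,1)$, where $\two$ is the two-element chain. Free structures satisfy $FX\cong X+(FX)^{\two}$. Put $X=\{x_0<x_1\}+\{x_2<x_3\}$, and let $e\colon X\to C$ be the quotient onto the three-element chain that identifies $x_1$ with $x_2$. The equation $x_1=x_2$ presents $A=FC$, with generators $a_0<a_1=a_2<a_3$.

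The element $f(a_0,a_3)$ has no preimage under $Fe\colon FX\to A$, because $x_0$ and $x_3$ are incomparable. So it is not the value of any term at $a$. The Tietze transformations reach it in three steps: add $(a_0,a_3)\colon1+1\to A$ by (iii), turn this into a tuple of arity $\two$ by (ii), and apply $f$ by (iii).

Note that $e$ is a regular epimorphism, while $e^{\two}$ is not an epimorphism. Thus $(-)^{\two}$ preserves the left class of no proper factorization system, and this language is not covered by \cite[Assumption~6.1]{RT}.
\end{exam}

\begin{rem}\label{monads}
The last two proofs also apply to a monad $T$ preserving $\lambda$-filtered colimits on an ordinary locally $\lambda$-presentable category. Take $T$-algebras as structures, maps $Z\to TX$ with $Z$ and $X$ $\lambda$-presentable as terms, and equations as the only atomic formulas. The one step that changes is the proof that $W$ is a subalgebra: every tuple in $TW$ factors through some $Tj_b$, so by (iii) the composite $TW\to TA\to A$ factors through $w$. Hence every $\lambda$-presentable algebra is the coequalizer of two maps between free algebras on $\lambda$-presentable objects. In \cite[Section~3]{AMSW} this is proved for finitary monads preserving regular epimorphisms, on categories with regular factorizations, and the question is raised whether it holds for all finitary monads.
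\end{rem}

\section{Regular theories and injectivity}

In this section we deduce the theorem. The two notions to be compared are taken from \cite[Section~7]{RT}.

\begin{defi}
A structure $K$ \emph{satisfies} the sequent $(\forall x)(\varphi(x)\vdash\theta(x))$ if $\varphi_K\subseteq\theta_K$ as subobjects of $K^X$. A \emph{regular $\LL_{\lambda\lambda}$-theory} is a set $\TT$ of \emph{regular sequents}
$$(\forall x)\bigl(\varphi(x)\vdash(\exists y)(\psi(x,y)\wedge\varphi(x))\bigr),$$
with $\varphi$ and $\psi$ conjunctions. The structures satisfying all of them span the full subcategory $\Mod(\TT)$ of $\Str(\LL)$.
\end{defi}

\begin{defi}
Given a homomorphism $h\colon A\to B$, a structure $K$ is \emph{$h$-injective} if
$$\Str(\LL)(h,K)\colon\Str(\LL)(B,K)\longrightarrow\Str(\LL)(A,K)$$
belongs to $\ce$. A \emph{$(\lambda,\ce)$-injectivity class} is the full subcategory of the structures that are $h$-injective for all $h$ in some set of homomorphisms between $\lambda$-presentable structures.
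\end{defi}

\begin{lemma}\label{sequent}
Let $h\colon A\to B$ be a homomorphism, $(a,\varphi(x))$ a presentation of $A$, and $((ha,b),\chi(x,y))$ a presentation of $B$. A structure $K$ is $h$-injective if and only if it satisfies $(\forall x)(\varphi(x)\vdash(\exists y)\chi(x,y))$.
\end{lemma}
\begin{proof}
Restriction along $(ha,b)$ and along $a$ gives the rows of a commutative square
$$
\xymatrix@C=3.5pc{
\Str(\LL)(B,K)\ar[r]\ar[d]_{\Str(\LL)(h,K)} & K^{X+Y}\ar[d]^{p_1}\\
\Str(\LL)(A,K)\ar[r]_-{m} & K^X.
}
$$
By Lemma~\ref{represent}, these rows are the $\cm$-subobjects $\chi_K$ and $\varphi_K$. Factor $\Str(\LL)(h,K)$ as $ne$, with $e\in\ce$ and $n\in\cm$. Then $((\exists y)\chi)_K$ is the subobject $mn$. It contains $m$ if and only if $n$ is invertible, that is, if and only if $\Str(\LL)(h,K)\in\ce$.
\end{proof}

\begin{theo}\label{main}
Let Assumption~\ref{assume} hold, and let $\LL$ be any $\lambda$-ary language. For a full subcategory $\ca$ of $\Str(\LL)$, these conditions are equivalent:
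\begin{enumerate}
\item $\ca$ is a $(\lambda,\ce)$-injectivity class;
\item $\ca=\Mod(\TT)$ for some regular $\LL_{\lambda\lambda}$-theory $\TT$.
\end{enumerate}
\end{theo}
\begin{proof}
It suffices to treat one homomorphism, or one sequent, at a time.

$(1)\Rightarrow(2)$. Let $h\colon A\to B$ be a homomorphism between $\lambda$-presentable structures. Both have presentations by Proposition~\ref{presentable}. Choose a presentation $(a,\varphi)$ of $A$ and then, by Lemma~\ref{key}, a presentation $((ha,b),\psi)$ of $B$. A tuple satisfying $\psi(x,y)$ has the form $(kha,kb)$ for a homomorphism $k$, so it also satisfies $\varphi(x)$. Hence $((ha,b),\psi\wedge\varphi)$ is a presentation of $B$ as well. By Lemma~\ref{sequent}, the $h$-injective structures are the models of the regular sequent formed from $\varphi$ and $\psi$.

$(2)\Rightarrow(1)$. Consider the regular sequent formed from $\varphi$ and $\psi$. Lemma~\ref{represent} provides $\lambda$-presentable structures $A$ and $B$ with presentations $(a,\varphi)$ and $((a',b),\psi\wedge\varphi)$. Since $a'$ satisfies $\varphi$, there is a homomorphism $h\colon A\to B$ with $ha=a'$. By Lemma~\ref{sequent}, the models of the sequent are the $h$-injective structures.
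\end{proof}

\end{document}
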